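\documentclass[aps,pre,12pt]{revtex4-2}
\usepackage{amssymb,amsmath,amsthm}
\newtheorem*{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newtheorem{proposition}{Proposition}
\newcommand{\ii}{\mathrm{i}}
\newcommand{\E}{\mathcal{E}}
\newcommand{\Real}{\operatorname{Re}}

\begin{document}
\title{Proof of a first-order transition in a three-color loop model with strong inter-color coupling}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We study non-symmetric three-color loops on the cubic lattice with a quadratic on-site energy.
Simulations of such models indicate that a strong inter-color interaction produces a
discontinuous transition. We prove this for a coupling $D$ between the two off-diagonal currents
on a link. If $A$ and $B$ are the diagonal and off-diagonal energies, the infinite system has a
nonzero latent heat for every $B<|D|<2B$, once $A/B$ is small enough. We obtain the asymptotic
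transition temperature and bound the latent heat from both sides in terms of the ground state
energy of a two-dimensional quantum rotor model. For $|D|<B$, the coupling drops out of the free
energy at leading order.
\end{abstract}

\maketitle

\section{Introduction}

Dislocations in a crystal are lines which cannot end in the bulk, and their proliferation offers
a picture of melting. In Kleinert's dual description \cite{Kleinert,Janke}, the basic variable is
an integer-valued tensor of zero divergence. One index gives the direction of a current and the
other may be read as its \textsl{color}, so that a configuration is a gas of closed loops of three
colors. A single color is dual to the XY model \cite{Villain}, whose transition in three
dimensions is believed to be continuous. Melting, however, involves a latent heat. It is therefore
natural to ask whether an interaction among the colors is enough to produce one.

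Ganguly, Mukherjee and Dasgupta \cite{GMD} (hereafter GMD) examined this question by Monte Carlo
simulation. For non-symmetric (NS) loops they found a continuous transition at weak inter-color
coupling. At their strongest coupling they found a jump in the energy, on a lattice of side $26$.
A similar change has been seen numerically in two-component current models with drag
\cite{Kuklov,Dahl}. Data on finite lattices cannot strictly separate a jump from a steep crossover.
The standard proofs of first-order transitions rely on many spin states \cite{KS}, a narrow
potential well \cite{ES}, a high dimension \cite{BC} or a spread-out interaction \cite{BCC}. A
three-color model with a quadratic on-site energy has none of these features, and we know of no
earlier proof for such a model.

In this paper we give a proof, which holds in the infinite system at fixed, finite couplings. Our
setting differs from the simulated one in two respects. GMD coupled the diagonal components of
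the tensor, and noted that off-diagonal couplings are also admissible. We couple the two
off-diagonal components that share a link. We also take the diagonal energy to be small.

In this regime the dual spins of each color form stiff chains, and the three families of chains
are mutually orthogonal. Within one correlation length, a chain meets many different chains of
the other colors. The on-site coupling then acts like a Kac potential, as it does in arrays of
crossed superconducting wires \cite{Vinokur}. The resulting self-consistent problem resembles
chain mean-field theory \cite{SIP}, except that the mean field lives on links. We show that it has
a barrier between an empty state and a dense one. We then prove that the barrier separates two
phases of the actual model, by combining the coarse-graining of Lebowitz and Penrose \cite{LP}
with the chessboard method of Refs.~\cite{KS,BK}.

Section II introduces the models. Section III collects the inequalities that we use. In Section IV
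we state the theorem, compute the free energy, exclude intermediate states and deduce the latent
heat. Section V summarizes the results and their limits. The Appendix proves three lemmas.

\section{Models}

\subsection{A brief overview of the loop--spin duality}

Consider a periodic cubic lattice with $N=L^3$ sites. The integer $\eta_{ij}(\mathbf x)$ is the
current of color $j$ on the link from $\mathbf x$ to $\mathbf x+\hat i$. The NS loops are the
solutions of
\begin{equation}\label{div}
\sum_{i=1}^3\big[\eta_{ij}(\mathbf x)-\eta_{ij}(\mathbf x-\hat i)\big]=0,\qquad j=1,2,3,
\end{equation}
with all winding numbers allowed. Suppose that a link in direction $i$ has a positive definite
quadratic energy $Q_i(\eta_{i1},\eta_{i2},\eta_{i3})$. Writing each constraint as an integral over
an angle $\theta_j(\mathbf x)$ gives \cite{Villain}
\begin{equation}\label{dual}
Z=\int\prod_{\mathbf x,j}\frac{d\theta_j(\mathbf x)}{2\pi}\prod_{\mathbf x,i}\;
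\sum_{\mathbf n\in\mathbb Z^3}
e^{-\beta Q_i(\mathbf n)+\ii\,\mathbf n\cdot\Delta_i\boldsymbol\theta(\mathbf x)},
\end{equation}
where $\Delta_i$ is the forward difference. Each link factor is strictly positive by Poisson
summation, so this is a nearest-neighbor spin model with a bounded interaction. The limit
$p(\beta)=\lim N^{-1}\ln Z$ exists and is convex. The energy per site is $u=-p'(\beta)$, and a
first-order transition is a jump of $u$.

\subsection{The 3-color loop model}

For a direction $i$, let $(i,j,k)$ be the cyclic permutation of $(1,2,3)$ that starts with $i$. We
study
\begin{equation}\label{H}
H=\sum_{\mathbf x,i}\big[A\eta_{ii}^2+Q(\eta_{ij},\eta_{ik})\big],\qquad
Q(n,n')=B(n^2+n'^2)+Dnn'.
\end{equation}
The energy is positive definite for $A>0$ and $|D|<2B$. At $D=0$ it is the uncoupled model of
GMD. The link factor in Eq.~\eqref{dual} is $V(\Delta_i\theta_i)\,W(\Delta_i\theta_j,\Delta_i\theta_k)$,
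where
\begin{equation}
V(\alpha)=\sum_n e^{-an^2+\ii n\alpha},\qquad
W(\alpha,\alpha')=\sum_{n,n'}e^{-\beta Q(n,n')+\ii n\alpha+\ii n'\alpha'},\qquad a=\beta A .
\end{equation}
The factors $V$ bind the angles of color $j$ into \textsl{chains} along direction $j$, with
correlation length $1/a$.

Now let $B<|D|<2B$, and put $E_1=2B-|D|$, $\sigma=-\operatorname{sgn}D$ and $J=e^{-\beta E_1}$.
Then
\[
Q(n,n')=\tfrac12|D|(n-\sigma n')^2+\tfrac12E_1(n^2+n'^2).
\]
The pairs $\pm(1,\sigma)$ cost $E_1$, and every other nonzero pair costs at least
$\min(B,4E_1)>E_1$. Thus it is cheaper for two colors to cross a link together than for one to
cross alone. On a link $b$ in direction $i$, define
\[
\psi_b=e^{\ii\Delta_i\theta_j},\qquad \psi'_b=e^{\ii\sigma\Delta_i\theta_k},\qquad
c_b=\Real(\psi_b\psi'_b).
\]
As $\beta\to\infty$ we have, uniformly in the angles,
\begin{equation}\label{W}
\ln W=2Jc_b+o(J),\qquad -\partial_\beta\ln W=2E_1Jc_b+o(J).
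\end{equation}

\subsection{The rotor model}

Our results involve quantum rotors on a $K\times K$ square with free boundaries,
\begin{equation}
\mathcal H_K=-\nabla^2-U,\qquad
U=2g\sum_{\langle rr'\rangle}\cos(\theta_r-\theta_{r'}),\qquad g\ge0,
\end{equation}
where $\nabla^2=\sum_r\partial^2/\partial\theta_r^2$. Let $-K^2\E_K(g)$ be the ground state energy.
Removing a bond changes it by at most $2g$. Hence $\E=\lim_K\E_K$ exists and
$|\E_K-\E|\le4g/K$. Also $\E(0)=0$, and $\E$ has Lipschitz constant $4$.

\begin{lemma}\label{rotor}
For all $g\ge0$, $\frac{64}{25}g-\frac47\le\E(g)\le16g^2$. For $g\le1$, $\E(g)\le2g^2+Cg^3$ with
an absolute constant $C$.
\end{lemma}

Define
\begin{equation}
\frac1{\lambda_*}=\sup_{g>0}\frac{\E(g)}{2g^2},\qquad
\varphi_\lambda(g)=\E(g)-\frac{2g^2}{\lambda},\qquad
\Phi(\lambda)=\max_{g\ge0}\varphi_\lambda(g).
\end{equation}
Using the lower bound of Lemma~\ref{rotor} at $g=25/56$, we find
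\begin{equation}
\tfrac18\le\lambda_*\le\tfrac{625}{896}<1 .
\end{equation}
The last inequality is the origin of the discontinuity. The point $g=0$ is a strict local maximum
of $\varphi_\lambda$ for all $\lambda<1$, but it ceases to be the global maximum at $\lambda_*$.
The positive zeros of $\varphi_{\lambda_*}$ therefore form a nonempty compact set which stays away
from $0$. We write its smallest and largest elements as $\lambda_*m_-$ and $\lambda_*m_+$. Since
$\varphi_\lambda$ is strictly decreasing for $g>\lambda$, the pure numbers $m_\pm$ obey
$0<m_-\le m_+\le1$.

\section{Method}

We use three tools. The first is the chessboard estimate. The spin measure $P$ is invariant under
reflection in a plane of sites. Given the spins on the reflection planes, the two halves of the
torus are independent, so $P$ is reflection positive. Tile the torus by $n_0$ equal closed
rectangular blocks, with $L$ and the block sides all powers of two. Let $\mathcal A$ be an event in
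one block which is invariant under the mid-plane reflections of that block. Then \cite{FL,FILS}
\begin{equation}\label{chess}
P(\mathcal A\text{ occurs in $n$ given blocks})\le
P(\mathcal A\text{ occurs in all blocks})^{n/n_0}.
\end{equation}

The second tool concerns a single color. Keep its chains, and place a complex field $h_b$ on each
of the $2N$ links transverse to them:
\begin{equation}
Z_1[h]=\int\prod_{\mathbf x}\frac{d\theta(\mathbf x)}{2\pi}\prod_{\rm chain\ links}V(\Delta\theta)\;
\exp\Big[\sum_b2\Real\big(\bar h_b\,e^{\ii\Delta_b\theta}\big)\Big].
\end{equation}
For a uniform field $h\ge0$, let $f_L(h)=N^{-1}\ln Z_1$ and $f=\lim_Lf_L$.

\begin{lemma}\label{onecolor}
(a) As $a\to0$, $f(ag)/a\to\E(g)$ uniformly for bounded $g$.
(b) For arbitrary fields, $\ln Z_1[h]\le\frac12\sum_bf_L(|h_b|)$.
\end{lemma}

The third tool is a correlation inequality of Regev and Stephens-Davidowitz \cite{RS}.

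\begin{lemma}\label{cov}
Give the solutions of Eq.~\eqref{div} the weight $e^{-F(\eta)}$, where $F$ is a positive definite
quadratic form. Then any two non-negative quadratic forms in $\eta$ have a non-negative covariance.
\end{lemma}

\section{Results}

Our main result is the following.

\begin{theorem}
Fix $B$ and $D$ with $B<|D|<2B$. There is an $A_0>0$ such that, for every $0<A<A_0$, the model
\eqref{H} has a first-order transition at an inverse temperature $\beta_c$. As $A\to0$,
\begin{equation}\label{Tc}
E_1\beta_c=\ln\frac{E_1}{A}-\ln\ln\frac{E_1}{A}-\ln\lambda_*+o(1),
\end{equation}
and the latent heat per site $\Delta u$ satisfies
\begin{equation}\label{latent}
m_-^2-o(1)\le\frac{\Delta u}{6\lambda_*A\ln(E_1/A)}\le m_+^2+o(1).
\end{equation}
At all temperatures below the transition, $u=o(\Delta u)$.
\end{theorem}

To prove it, let $\beta_0$ solve $e^{-\beta_0E_1}=\lambda_*\beta_0A$. The product $E_1\beta_0$ has
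the expansion \eqref{Tc}. Put
\[
a_0=\beta_0A,\qquad \beta=\beta_0-s/E_1,\qquad \lambda=J/a .
\]
For bounded $s$ and $A\to0$, we have $a_0\to0$, $a/a_0\to1$ and $\lambda\to\lambda_*e^s$. We always
let $L\to\infty$ first. The symbol $o(\cdot)$ refers to the subsequent limit $A\to0$, and is
uniform for bounded $s$. Constants $C$ do not depend on $A$, $L$ or the parameter $\epsilon$
used below.

\subsection{Low- and high-temperature free energy}

Choose a power of two $\ell$ within a factor $2$ of $a_0^{-3/4}$, so that
\begin{equation}\label{scales}
a\ell\to0,\qquad a\ell^2\to\infty .
\end{equation}
A \textsl{slab} is the set of links joining two adjacent lattice planes. A \textsl{window} $w$ is
an $\ell\times\ell$ square of links in a slab. The grid $\ell\mathbb Z^3$ tiles the slabs of all
three directions by $3N/\ell^2$ windows.

Let $Y_w$ be the mean of $c_b$ over the closed square of $w$, with weight $\frac12$ on its sides
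and $\frac14$ at its corners. It is invariant under the reflections of the corresponding
$\ell\times\ell\times1$ block, and differs from the plain mean over $w$ by at most $2/\ell$. Fix
\[
0<y_1<y_2<m_-^2,
\]
and call $w$ \textsl{low}, \textsl{intermediate} or \textsl{high} according as $Y_w$ lies below,
in or above $[y_1,y_2]$. Let $\mathcal G$ be the event that every direction-3 window of the tiling
is intermediate.

\begin{proposition}\label{free}
(a) $p=a_0\,[3\Phi(\lambda_*e^s)+o(1)]$.
(b) There are $s_0,\kappa>0$, depending on $y_1$ and $y_2$, such that for $|s|\le s_0$ and small $A$,
\[
\limsup_{L\to\infty}N^{-1}\ln P(\mathcal G)\le-\kappa a_0 .
\]
\end{proposition}

\begin{proof}
By Eq.~\eqref{W}, replacing each $W$ by $e^{2Jc_b}$ changes the weight of any configuration by a
factor $e^{o(a)N}$. We make this replacement.

\textit{Lower bound.} Take as a trial measure three independent one-color systems in a uniform
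field $h=ag$. In this measure $\langle\psi_b\rangle=\langle\psi'_b\rangle=m$ is real and the same
on all links. Jensen's inequality gives
\[
N^{-1}\ln Z\ge3f_L(h)-12hm+6Jm^2\ge3\big[f_L(h)-2h^2/J\big].
\]
By Lemma~\ref{onecolor}(a), $p\ge a[3\Phi(\lambda)-o(1)]$.

We now bound $Z$ and $Z\,P(\mathcal G)$ from above, in three steps. Fix a small $\epsilon>0$.

\textit{Step 1: the chains are smooth on the scale $\ell$.} The grid cuts the chains into $3N/\ell$
segments of $\ell$ sites. For each segment let $\omega\le2$ be the largest value of
$|e^{\ii\theta}-e^{\ii\theta'}|$ over pairs of its sites. Let $\bar\omega$ be the mean of $\omega$
over all segments.

Open each of the $3L^2$ chains at one link between two segments. This costs a factor of at most
$V(0)^{3L^2}$. Under the remaining factors $V$, the increments of $\theta$ are independent Gaussians
of variance $2a$, taken modulo $2\pi$. The $\omega$'s are then independent, with mean at most
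$C\sqrt{a\ell}$ by Doob's inequality. For small $A$ this mean is below $\epsilon/2$, and
Hoeffding's inequality bounds the probability of $\bar\omega>\epsilon$ by
$\exp(-3N\epsilon^2/8\ell)$. Since $2J\sum_bc_b\le6JN$, such configurations contribute at most
\[
\exp\big[N(6J-3\epsilon^2/8\ell)+O(L^2)\big]
\]
to $Z$. By Eq.~\eqref{scales}, this is smaller than $e^{-RaN}$ for any fixed $R$ once $A$ is small.
We may therefore assume $\bar\omega\le\epsilon$.

\textit{Step 2: the interaction factorizes in each window.} Label the links of a direction-$i$
window by their coordinates $(r,t)$ along the directions $j$ and $k$. At fixed $t$, the variable
$\psi(r,t)$ is the relative phase of two segments of color $j$. It differs from its average over
$r$ by at most the sum of their $\omega$'s. The same holds for $\psi'(r,t)$ and its average over
$t$.

One of these averages depends only on $t$ and the other only on $r$. The window mean of their
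product is therefore exactly $M_wM'_w$, where $M_w$ and $M'_w$ are the window means of $\psi$ and
$\psi'$. Each segment borders four rows of $\ell$ links, so
\begin{equation}\label{factor}
\sum_w\Big|\sum_{b\in w}c_b-\ell^2\Real(M_wM'_w)\Big|\le12N\bar\omega\le12N\epsilon .
\end{equation}
Let $d(y)$ be the distance from $y$ to $[y_1,y_2]$. On $\mathcal G$, Eq.~\eqref{factor} shows that
the sum of $\ell^2d(\Real M_wM'_w)$ over the direction-3 windows is at most $(12\epsilon+2/\ell)N$.
Hence
\begin{equation}\label{penalty}
2J\sum_bc_b\le J\ell^2\sum_w\big[2\Real M_wM'_w-\chi_w\,d(\Real M_wM'_w)\big]+C\epsilon JN .
\end{equation}
Here $\chi_w=0$ for all $w$ when we estimate $Z$. When we estimate $Z\,P(\mathcal G)$, we take
$\chi_w=1$ on the direction-3 windows and $\chi_w=0$ on the others.

\textit{Step 3: the colors decouple.} Round every $M_w$ and $M'_w$ to nearest points $z_w$ and
$z'_w$ of an $\epsilon$-net of the unit disc. There are at most
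$(C/\epsilon^2)^{6N/\ell^2}=e^{o(a)N}$ outcomes, by Eq.~\eqref{scales}. Fix one outcome. We have
\[
2\Real MM'=|M|^2+|M'|^2-|M-\bar M'|^2,\qquad |M|^2\le2\Real(\bar zM)-|z|^2+\epsilon^2,
\]
and likewise for $M'$. The bracket in Eq.~\eqref{penalty} is thus at most
\[
2\Real(\bar zM+\bar z'M')-|z|^2-|z'|^2-|z-\bar z'|^2-\chi\,d(\Real zz')+C\epsilon .
\]
Only the first term depends on the angles. If we now drop all restrictions on the angles, the
integral becomes a product of three partition functions $Z_1[h]$, with fields of modulus $J|z_w|$
and $J|z'_w|$. We apply Lemma~\ref{onecolor}(b), and then part (a) in the form
\[
\tfrac12f(J|z|)-J|z|^2=\tfrac12a\,\varphi_\lambda(\lambda|z|)+o(a).
\]
Each link then contributes at most $a[\max F_\chi+C\epsilon+o(1)]$ to the exponent, where
\begin{equation}
F_\chi(z,z')=\tfrac12\varphi_\lambda(\lambda|z|)+\tfrac12\varphi_\lambda(\lambda|z'|)
-\lambda|z-\bar z'|^2-\chi\lambda\,d(\Real zz'),
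\end{equation}
and the maximum is over $|z|,|z'|\le1$. There are $3N$ links and $F_0\le\Phi(\lambda)$. Since
$\epsilon$ is arbitrary, this proves (a).

For (b), consider first $\lambda=\lambda_*$, where all four terms of $F_1$ are non-positive. They
could vanish together only if $z=\bar z'$, $|z|^2\in[y_1,y_2]$ and
$\varphi_{\lambda_*}(\lambda_*|z|)=0$. This is impossible, because then $0<|z|<m_-$. By compactness
and continuity, $\max F_1\le-2\kappa<0$ for all $\lambda$ near $\lambda_*$. Dividing by the lower
bound on $Z$, we obtain
\[
\limsup_{L\to\infty}N^{-1}\ln P(\mathcal G)\le
a\big[2\Phi(\lambda)-2\kappa-3\Phi(\lambda)+C\epsilon+o(1)\big].
\]
As $\Phi\ge0$, a small choice of $\epsilon$ gives (b).
\end{proof}

Part (a) gives a kink in the limiting free energy. This alone would allow the kink to be rounded
at every $A>0$. We use part (b) to show that it is not.

\subsection{Absence of mixed states in a slab}

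Let $\bar Y$ be the mean of $c_b$ over one direction-3 slab, and write $x_+=\max(x,0)$.

\begin{proposition}\label{slab}
Uniformly for $|s|\le s_0$,
$\ \limsup_{L\to\infty}\big\langle(\bar Y-y_1)_+(y_2-\bar Y)_+\big\rangle=o(1)$.
\end{proposition}

\begin{proof}
By Eq.~\eqref{chess} and Proposition~\ref{free}(b), any $n$ direction-3 windows of one tiling are
all intermediate with probability at most $\zeta^n$ for large $L$. Here
$\zeta=\exp(-\kappa a_0\ell^2/2)=o(1)$. By translation invariance this also holds for shifted
tilings.

Fix a power of two $q$ with $2/q<y_2-y_1$. Consider the overlapping windows of the slab whose
corners lie in $(\ell/q)\mathbb Z^2$. They belong to $q^2$ tilings, and we regard them as the sites
of a square grid, ignoring its periodicity. The values of $Y$ at neighboring sites differ by at
most $2/q$, so a low site is never next to a high one.

Suppose that $w$ is low and $w'$ is high. Every nearest-neighbor path between them meets an
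intermediate site. A minimal separating set in a square grid is connected when diagonal steps are
allowed (see, e.g., Ref.~\cite{Timar}). Thus there is such a connected set $S$ of intermediate
sites which separates $w$ from $w'$.

If $|S|=n$, then $S$ comes within distance $n$ of $w$ or $w'$, in the maximum norm. This is clear
if $n$ is at least the side of the grid. Otherwise the bounding rectangle of $S$ has a connected
complement, and so it contains $w$ or $w'$. There are therefore at most $2(2n+1)^2\,64^n$ choices
of $S$. At least $n/q^2$ sites of $S$ belong to a single tiling, so
\begin{equation}
P(w\text{ low},\ w'\text{ high})\le\sum_{n\ge1}2(2n+1)^2\,64^n\,\zeta^{n/q^2}=o(1).
\end{equation}

Let $\nu_-$, $\nu_0$ and $\nu_+$ be the fractions of low, intermediate and high sites. We have
shown that $\langle\nu_0\rangle$ and $\langle\nu_-\nu_+\rangle$ are $o(1)$, uniformly in large $L$.
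The mean of $Y_w$ over the grid is exactly $\bar Y$, and $|Y_w|\le1$. Hence
$\bar Y-y_1\le\nu_0+\nu_+$ and $y_2-\bar Y\le2(\nu_0+\nu_-)$. The product of the two right-hand
sides is $2(\nu_0+\nu_-\nu_+)$, which proves the claim.
\end{proof}

\subsection{First-order transition at strong inter-color coupling}

We next relate $\bar Y$ to the energy. Let $p$ be differentiable at $\beta$, with $|s|\le s_0$.
Give the term $Q$ on the direction-3 links its own inverse temperature $\beta'$. Denote the
resulting limit of $N^{-1}\ln Z$ by $p(\beta,\beta')$, and the finite-volume mean of $Q$ on such a
link by $v_L(\beta,\beta')$. Let $u_L(\beta)$ be the finite-volume energy per site of the original
model.

By Lemma~\ref{cov}, $v_L$ is non-increasing in both arguments, and $u_L(\beta)-v_L(\beta,\beta)$ is
non-increasing in $\beta$. For $\delta>0$, therefore,
\[
0\le v_L(\beta,\beta-\delta)-v_L(\beta,\beta+\delta)\le u_L(\beta-\delta)-u_L(\beta+\delta).
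\]
The right-hand side vanishes as $L\to\infty$ and then $\delta\to0$. So the convex function
$p(\beta,\cdot)$ is differentiable at $\beta'=\beta$. Call its derivative $-v$.

Put $X_b=-\partial_\beta\ln W$. At fixed $A$, shifting $\beta'$ by $\delta$ changes $\ln W$ by
$-\delta X_b+O(\delta^2)$. Summing over the direction-3 links, we get
\[
\limsup_{L\to\infty}N^{-1}\ln\big\langle e^{-\delta\sum_bX_b}\big\rangle
\le p(\beta,\beta+\delta)-p(\beta,\beta)+O(\delta^2)=-\delta v+o(|\delta|)
\qquad(\delta\to0).
\]
By the exponential Chebyshev inequality, the mean of $X_b$ over these $N$ links exceeds $v$ by a
fixed amount with probability at most $e^{-\gamma N}$, for some $\gamma>0$. Now apply
Eq.~\eqref{chess} with whole slabs as blocks. The mean over a single slab exceeds $v$ by that amount
with probability at most $e^{-\gamma N/L}\to0$. The same holds for deviations below $v$. Together
with Eq.~\eqref{W}, this gives
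\begin{equation}\label{Yv}
\bar Y=\frac{v}{2E_1J}+o(1)
\end{equation}
with probability tending to one as $L\to\infty$.

The diagonal part of the energy is negligible. To see this, regard $N^{-1}\ln Z$ as a function of
$a$ at fixed $W$. It is convex, and for large $L$ it lies between $0$ and $7J$ at both $a$ and
$a/2$. Hence $(a/2)\sum_i\langle\eta_{ii}^2\rangle\le7J$, and so
$A\sum_i\langle\eta_{ii}^2\rangle\le14\lambda A=o(J)$. By the symmetry among the three directions,
$u=3v+o(J)$.

Define $u_0=6E_1\lambda_*a_0$, so that $6E_1J=u_0e^s$. Proposition~\ref{slab} and Eq.~\eqref{Yv}
now give
\begin{equation}\label{gap}
\big(e^{-s}u/u_0-y_1\big)_+\big(y_2-e^{-s}u/u_0\big)_+=o(1),
\end{equation}
uniformly over the points of differentiability with $|s|\le s_0$. Fix a small $\epsilon>0$ and take
$y_1=\epsilon/2$ and $y_2=m_-^2-\epsilon/2$. For every sufficiently small $s_1>0$, and then for all
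small $A$, Eq.~\eqref{gap} implies
\begin{equation}\label{forbidden}
u/u_0\notin[\epsilon,\ m_-^2-\epsilon]\qquad\text{whenever $u$ is defined and }|s|\le s_1 .
\end{equation}

It remains to show that the energy crosses this interval. We have $u=E_1\,dp/ds$, and the convex
functions $p/a_0$ converge to $3\Phi(\lambda_*e^s)$. This limit vanishes for $s\le0$. Its right
derivative at $s=0$ is the largest value of $6g^2/\lambda_*$ among the maximizers of
$\varphi_{\lambda_*}$, which is $6\lambda_*m_+^2$. When convex functions converge, the limit points
of their one-sided derivatives lie between the one-sided derivatives of the limit. Thus
$u/u_0=o(1)$ at $s=-s_1$. At $s=s_1$ we have
\[
m_+^2-o(1)\le u/u_0\le m_+^2+\epsilon+o(1),
\]
if $s_1$ is small enough. At these two points $u$ may be either one-sided value.

The energy is monotone in $s$ and is defined at all but countably many points. By
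Eq.~\eqref{forbidden}, it must jump over the whole interval $[\epsilon,m_-^2-\epsilon]\,u_0$ at a
single point $s_c\in[-s_1,s_1]$. This proves that the transition is of first order for all small
$A$.

These intervals are nested, so $s_c$ does not depend on $\epsilon$. Since $\epsilon$ and $s_1$ may
be arbitrarily small, $s_c=o(1)$. The energy below the jump is $o(u_0)$, and
$m_-^2-o(1)\le\Delta u/u_0\le m_+^2+o(1)$. Finally $u_0=6\lambda_*A\ln(E_1/A)\,[1+o(1)]$. This gives
Eqs.~\eqref{Tc} and \eqref{latent} and completes the proof of the theorem. \qed

\subsection{Weak inter-color coupling}

The mechanism sets in exactly at $|D|=B$. For $|D|<B$, the cheapest nonzero pairs are $(\pm1,0)$ and
$(0,\pm1)$, which cost $B$. All others cost at least $2B-|D|>B$. With $J_0=e^{-\beta B}$, we then
have
\[
\ln W=2J_0(\cos\alpha+\cos\alpha')+o(J_0).
\]
For $a\to0$ with $J_0/a$ bounded, Lemma~\ref{onecolor}(a) gives
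\begin{equation}
p=a\,[3\E(J_0/a)+o(1)].
\end{equation}
This does not depend on $D$. At leading order, it is the free energy of three uncoupled colors.

\section{Summary}

We have proved that a strong inter-color coupling gives NS loops in three dimensions a first-order
transition. The result holds with three colors and a quadratic on-site energy, for either sign of
the coupling, and for every $B<|D|<2B$ when $A/B$ is small. It establishes in the thermodynamic
limit the effect for which GMD had finite-lattice evidence. The transition temperature is given
by Eq.~\eqref{Tc}. The latent heat is of order $A\ln(E_1/A)$, and the bounds \eqref{latent} on its
prefactor do not depend on $B$ or $D$. They coincide if $\E(g)/g^2$ has a single maximizer, which
we have not proved.

The theorem does not cover the particular Hamiltonian simulated by GMD, which has $A=2B$ and couples
the diagonal components. That coupling joins perpendicular links, and our reflection positivity
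argument does not apply to it. We have not estimated $A_0$ or treated symmetric loops. Nor have we
shown that the dual angles acquire long-range order exactly at $\beta_c$, or that the transition is
continuous for $|D|<B$. These are natural questions for further work.

\section{Appendix}

\textit{Proof of Lemma~\ref{rotor}.} The one-rotor function $(1+\cos\theta)^2$ has Fourier
coefficients proportional to $(1,4,6,4,1)$. Its kinetic energy is $40/70=4/7$, and
$\langle e^{\ii\theta}\rangle=56/70=4/5$. The product state, with two bonds per site, gives
$\E\ge4g(4/5)^2-4/7$.

For the upper bounds we use Barta's argument \cite{Barta}. Pairing $\mathcal H_Ke^S$ with the
positive ground state shows that, for any smooth real $S$,
\[
K^2\E_K\le\sup_\theta\big(\nabla^2S+|\nabla S|^2+U\big).
\]
Let $S_1=\sum_{\langle rr'\rangle}\cos(\theta_r-\theta_{r'})$, so that $g\nabla^2S_1=-U$. The
function
\[
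|\nabla S_1|^2=\sum_r\Big[\sum_{r'\sim r}\sin(\theta_r-\theta_{r'})\Big]^2
\]
is at most $16K^2$. The choice $S=gS_1$ therefore gives $\E\le16g^2$.

The angular average $\mu$ of $|\nabla S_1|^2$ is at most $2K^2$. The difference
$|\nabla S_1|^2-\mu$ is a sum of non-constant Fourier modes with bounded coefficients. Each mode
involves at most three neighboring rotors, and each rotor appears in boundedly many modes. Divide
each mode by its eigenvalue of $-\nabla^2$ and call the sum $S_2$. Then
$\nabla^2S_2=\mu-|\nabla S_1|^2$ and $|\nabla S_2|^2\le CK^2$. The choice $S=gS_1+g^2S_2$ gives
\[
K^2\E_K\le g^2\mu+\sup_\theta\big(2g^3\nabla S_1\cdot\nabla S_2+g^4|\nabla S_2|^2\big)
\le K^2(2g^2+Cg^3).\qed
\]

\textit{Proof of Lemma~\ref{onecolor}(a).} Cutting the system into bundles of $K\times K$ chains
changes $f(ag)$ by at most $4ag/K$. With $T=-\nabla^2$, the transfer operator of a bundle is
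$e^{aU/2}e^{-aT}e^{aU/2}$. Its largest eigenvalue is
\[
\Lambda=\sup_\Psi\frac{\langle\Psi,e^{-aT}\Psi\rangle}{\langle\Psi,e^{-aU}\Psi\rangle}.
\]
Inserting the ground state of $\mathcal H_K$ and using $e^{-aT}\ge1-aT$, we get
$\Lambda\ge1+aK^2\E_K-O(a^2)$. Conversely, for fixed $R$ and small $a$, we have
$e^{-aT}\le1-a(1-aR)\min(T,R)$. Hence
\[
\Lambda\le1+a\sup_{\|\Psi\|=1}\langle\Psi,[U-\min(T,R)]\Psi\rangle+O(a^2).
\]
A near-maximizer has weight $O(1/R)$ on the subspace $T>R$. Removing that part and normalizing
shows that the supremum is at most $K^2\E_K+O(R^{-1/2})$. So $a^{-1}\ln\Lambda\to K^2\E_K$. Now let
$K\to\infty$. The convergence is uniform for bounded $g$, since all these functions of $g$ have
Lipschitz constant $4$ per site. \qed

\textit{Proof of Lemma~\ref{onecolor}(b).} The Fourier coefficients of $V$ are positive. So
$Z_1[h]$ is a power series in $h_b$ and $\bar h_b$ with non-negative coefficients, and
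$Z_1[h]\le Z_1[|h|]$. We may thus assume $h_b\ge0$.

Ginibre's inequality \cite{Ginibre} then gives $\partial^2\ln Z_1/\partial h_b\partial h_{b'}\ge0$.
His duplicate-variable proof applies to the factors $V$, because
\[
V(\alpha+\alpha')V(\alpha-\alpha')=\sum_{\tau=0,1}V_\tau(\alpha)V_\tau(\alpha'),\qquad
V_\tau(\alpha)=\sum_{n\equiv\tau\ (\mathrm{mod}\ 2)}e^{-an^2/2}\cos n\alpha .
\]
Consequently, replacing two field configurations by their linkwise maximum and minimum does not
decrease the sum of their $\ln Z_1$.

We now use a rearrangement due to Lorentz \cite{Lorentz}. Let $\Gamma$ be the group generated by
the translations and the exchange of the two transverse axes. It preserves $Z_1$ and acts
transitively on the $2N$ transverse links. Take the $|\Gamma|$ images of $h$, and sort them on all
links at once by a finite sequence of such pairwise replacements. Every link carries the same list
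of values, in which each $h_b$ occurs $|\Gamma|/2N$ times. The sorted configurations are therefore
uniform, and
\[
|\Gamma|\ln Z_1[h]\le\frac{|\Gamma|}{2N}\sum_bNf_L(h_b).\qed
\]

\textit{Proof of Lemma~\ref{cov}.} We recall the argument of Ref.~\cite{RS}. The solutions of
Eq.~\eqref{div} form a lattice $\mathcal L$. For two independent samples, put $\xi=\eta+\eta'$ and
$\xi'=\eta-\eta'$. These range over the pairs in $\mathcal L$ that agree modulo $2\mathcal L$, with
weight $e^{-F(\xi)/2-F(\xi')/2}$. Given their common class, they are independent and identically
distributed. A linear form $l$ obeys $l(\eta)^2-l(\eta')^2=l(\xi)l(\xi')$. Hence
\[
2\operatorname{Cov}(l_1^2,l_2^2)=
\Big\langle\big\langle l_1(\xi)l_2(\xi)\,\big|\,\text{class}\big\rangle^2\Big\rangle\ge0 .
\]
Every non-negative quadratic form is a sum of squares of linear forms, and the lemma follows. \qed

\end{document}
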